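\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Papp}{\mathcal{P}_{\mathsf{app}}}
\newcommand{\Pcom}{\mathcal{P}_{\mathsf{com}}}

\title{The Price of Committee Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiwinner voting rule is \emph{committee monotone} if adding a seat never removes a winner. We determine how much proportionality this property costs, taking the \emph{core} as the benchmark. Our main setting is approval-based apportionment, where voters approve parties and a party may hold many seats. There, the core is non-empty for every number of seats, and monotonicity is compatible with extended justified representation (EJR). We prove that monotonicity is incompatible with the core, and we find the size of the gap. Every monotone rule sometimes returns a $k$-seat committee against which a coalition can secure $\Omega(\log k)$ additional representatives for each of its members. Conversely, a polynomial-time monotone rule limits this gain to $O(\log k)$ for all $k$ simultaneously. In ordinary committee elections, where each candidate holds at most one seat, the gap grows to $\Theta(k)$.
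\end{abstract}

\section{Introduction}

Should a party lose a seat because the parliament has grown? Should a job applicant be dropped because the shortlist has been extended? A rule that excludes such outcomes is called \emph{committee monotone}, or \emph{house monotone} in apportionment. A monotone rule hands out seats in a fixed order, so the property is unavoidable whenever the output is a ranking or the number of seats is settled after the vote.

If every voter supports one party, monotonicity is compatible with giving each party its proportional share \citep{BY82}. Approval ballots make the matter harder, because groups of like-minded voters overlap. \citet{ABC17} proposed a hierarchy of proportionality axioms for this setting: \emph{justified representation (JR)}, \emph{extended justified representation (EJR)}, and the \emph{core}. The core demands that no coalition can use its share of the seats to make all of its members better off.

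For a fixed number of seats, all three can be satisfied. \citet{BGP24} showed this for \emph{approval-based apportionment}, where voters approve parties, and \citet{BGP26} recently showed it for ordinary committee elections. In apportionment, \citet{BGP24} also gave a monotone rule that provides EJR. Their two results use different rules. It is therefore natural to ask whether one rule can be both monotone and core stable, and, if not, how close it can come.

\paragraph{Our Contribution}
We answer both questions, the second up to constant factors. We measure the distance from the core by the number of additional representatives that a deviating coalition can guarantee to each of its members. The \emph{price of committee monotonicity} is the smallest distance that nested committees of sizes $1,\dots,k$ can always achieve. Since the core is non-empty for each size, this loss is caused by monotonicity alone.

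In approval-based apportionment, the price is $\Theta(\log k)$. In particular, no monotone rule is core stable. The lower bound needs only an approximate form of EJR at the smaller sizes, and the coalition that objects at the final size contains almost every voter. The upper bound is attained by a sequential rule that runs in polynomial time and does not need to know $k$. We also observe that full justified representation, which lies between EJR and the core, is compatible with monotonicity in this model. Thus, among these axioms, the core is exactly where compatibility ends.

In ordinary committee elections, the price is $\Theta(k)$. This holds already for two committee sizes and a fixed number of voters.

Our lower bounds have very small constants, which we do not optimize. We do not settle the related question of whether EJR itself is compatible with monotonicity in ordinary committee elections.

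\paragraph{Related Work}
\citet{LS23} survey approval-based committee voting, and \citet{EFSS17} discuss committee monotonicity. The cost of one desideratum in terms of another was studied by \citet{LS20} for specific rules and by \citet{EFI21} for the JR and EJR axioms. The latter ask for similar analyses of stronger axioms, including the core. Like them, we evaluate the best outcome that an axiom permits. Additive relaxations of the core were studied by \citet{FMS18}.

The closest work is that of \citet{BGP24}. They prove that Proportional Approval Voting (PAV) is core stable in apportionment by bounding the marginal score of every party. The last step of our upper bound is their argument with shifted weights. Our rule is a variant of the sequential method of \citet{T1895}, combined with the familiar device of restarting with a longer horizon.

Guarantees for monotone rules were investigated by \citet{SLB17} and \citet{S21}, who consider the average satisfaction of cohesive groups. \citet{BGP26} report a recent result that the sequential Phragm\'en rule, which is monotone, approximates the core within a factor of $2$. We are not aware of a published lower bound for monotone rules with respect to the core in either of our models. For ranked ballots, \citet{ALP25} show that monotonicity is compatible with proportionality for solid coalitions.

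\section{Preliminaries}

An election consists of a finite set of candidates $C$, a set of voters $N=[n]=\{1,\dots,n\}$, and a non-empty ballot $A_i\subseteq C$ for each voter $i$. We write $N_c=\{i\in N: c\in A_i\}$. We consider two models.
\begin{enumerate}
\item In an \emph{apportionment election}, the candidates are called \emph{parties}, and a committee $W$ is a multiset in which party $c$ holds $W(c)$ seats.
\item In a \emph{committee election}, we additionally require $W(c)\in\{0,1\}$.
\end{enumerate}
In both models, $|W|=\sum_c W(c)$, and the utility of voter $i$ is $u_i(W)=\sum_{c\in A_i}W(c)$. We write $z^+=\max\{z,0\}$ and $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

\begin{definition}[Core]
Let $W$ be a committee of size $k$ and let $r\ge 0$. A non-empty coalition $S\subseteq N$ \emph{can afford} a committee $T$ if $|T|\le k|S|/n$. It \emph{$r$-blocks} $W$ if it can afford some $T$ with $u_i(T)>u_i(W)+r$ for all $i\in S$. The \emph{$r$-core} consists of the committees that no coalition $r$-blocks. The \emph{core} is the $0$-core.
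\end{definition}

\begin{definition}[EJR up to $r$]
In an apportionment election, a committee $W$ of size $k$ provides \emph{EJR up to $r$} if, for every party $c$ and positive integer $\ell$, every group $S\subseteq N_c$ with $|S|\ge \ell n/k$ contains a voter $i$ with $u_i(W)\ge \ell-r$. The case $r=0$ is \emph{EJR}.
\end{definition}

Every committee in the $r$-core provides EJR up to $r$, since such a group $S$ can afford $\ell$ seats for $c$.

A \emph{chain} is a sequence of committees $W_1\subseteq W_2\subseteq\cdots$ with $|W_j|=j$. A rule is \emph{committee monotone} if its outputs form a chain in every election. Let $\Papp(k)$ be the least integer $r\ge0$ such that every apportionment election has a chain whose members $W_1,\dots,W_k$ all lie in the $r$-core. Define $\Pcom(k)$ in the same way for committee elections with at least $k$ candidates. We call these quantities the \emph{price of committee monotonicity} in the respective model. Both are at most $k$, and $\Papp$ is nondecreasing.

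Both of our lower bounds use the following form of the wrap-around rule of \citet{M59}.

\begin{lemma}\label{lem:wrap}
Let $s$ and $B$ be positive integers, let $X$ be a set with $|X|\ge s$, and let $(\theta_i)_{i\in X}$ be nonnegative integers whose sum is at most $sB$. There are $B$ subsets of $X$ of size $s$, not necessarily distinct, such that fewer than $s$ elements $i$ lie in fewer than $\theta_i$ of them.
\end{lemma}

\begin{proof}
Fewer than $s$ elements have $\theta_i>B$; ignore them. Write down the other elements one after another, repeating $i$ exactly $\theta_i$ times, and deal the entries cyclically to $B$ sets. Each set receives at most $s$ entries, and no set receives the same element twice. Pad the sets to size $s$.
\end{proof}

\section{Price of Committee Monotonicity in Apportionment}

This section establishes our main result.

\begin{theorem}\label{thm:main}
For every $k\ge1$,
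\[
\lfloor 2^{-23}\log_2 k\rfloor\le \Papp(k)\le 800\log_2(2k).
\]
A single polynomial-time committee monotone rule attains the upper bound for all $k$.
\end{theorem}

\begin{corollary}\label{cor:main}
No committee monotone rule for approval-based apportionment always returns a committee in the core.
\end{corollary}

We prove the two bounds in turn, and then consider axioms weaker than the core.

\subsection{Lower Bound}

The lower bound in Theorem~\ref{thm:main} follows from a stronger statement.

\begin{theorem}\label{thm:lower}
For every integer $r\ge0$, there are an apportionment election and a size $k$ with $\log_2k\le 2^{23}(r+1)$ such that the following holds. If $W_1,\dots,W_k$ form a chain and all provide EJR up to $r$, then $W_k$ is $r$-blocked by a coalition of more than $(1-k^{-1/2})n$ voters.
\end{theorem}

The idea is as follows. A large set of voters $X$ can be served by \emph{plain} parties or by \emph{bridge} parties. The two kinds have equally many supporters in $X$, but a bridge party also helps a second set of voters $Y$, so plain parties are wasteful. A complete collection of bridge parties covers $X$ evenly. Any smaller batch covers it unevenly, and EJR tolerates only a limited amount of unevenness at each size. We will see that, after $t$ rounds, a fraction of the new seats proportional to $1/t$ must be denied to bridge parties. These losses add up like a harmonic series, and a monotone rule cannot undo them.

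\paragraph{The election}
Fix $r$, and set
\[
J=r+1+2^{18}(2r+5),\quad y=2^{J+19},\quad x=\frac{y^2}{16},\quad L=\frac{2^Jy}{16},\quad \nu=xL .
\]
Thus $x=2^{2J+34}$ and $L=2^{2J+15}\le x$.

The set $X$ has one voter for each $L$-element subset of $[\nu]$. For $e\in[\nu]$, let $D_e$ be the set of voters in $X$ whose subset contains $e$. Every $D_e$ has size $s=|X|L/\nu$, so $|X|=xs$. Every voter in $X$ belongs to exactly $L$ of the sets $D_e$. The set $Y$ consists of $y$ further groups $Y_1,\dots,Y_y$ of $s$ voters each. Hence $n=(x+y)s$. The parties are:
\begin{enumerate}
\item a \emph{plain party} for each $s$-element subset of $X$, approved by exactly that subset;
\item a \emph{bridge party} $(e,g)$ for each $e\in[\nu]$ and $g\in[y]$, approved by exactly $D_e\cup Y_g$;
\item a party $Q$, approved by exactly $Y$.
\end{enumerate}
Let $k=(x+y)L$. Then $\log_2k\le 4J+50\le 2^{23}(r+1)$.

Fix a chain $W_1,\dots,W_k$ whose members provide EJR up to $r$. For $t=0,\dots,L$, write $V_t=W_{(x+y)t}$, with $V_0$ empty, and call it the committee after \emph{round} $t$. At that size, $s$ voters can afford exactly $t$ seats. A \emph{bridge seat} is a seat held by a bridge party.

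The first lemma shows that every batch of bridge seats is uneven. Its proof is a standard symmetrization argument.

\begin{lemma}\label{lem:spread}
Let $z_1,\dots,z_\nu$ be nonnegative integers with sum $z$, where $x\le z\le\nu/2$. Let $I$ be a uniformly random $L$-element subset of $[\nu]$, and put $U=\sum_{e\in I}z_e$ and $\mu=\E U=z/x$. Then $\E(U-\mu)^+\ge\sqrt{\mu}/17$.
\end{lemma}

\begin{proof}
For fixed $z$, the quantity $\E(U-\mu)^+$ is a convex and symmetric function of $(z_1,\dots,z_\nu)$. If $z_e\ge2$ for some $e$, then $z_f=0$ for some $f$. Moving one unit from $e$ to $f$ produces a convex combination of the original vector and the vector with these two coordinates exchanged. The move therefore does not increase the function. Repeating it, we may assume that every $z_e$ is $0$ or $1$.

Draw distinct elements $e_1,f_1,\dots,e_L,f_L$ of $[\nu]$ uniformly at random. Realize $U$ as $\sum_j z_{e_j}$, and let $U'=\sum_j z_{f_j}$, which has the same distribution. Let $Z$ count the indices $j$ with $z_{e_j}\ne z_{f_j}$. We have
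\[
\E Z=L\cdot\frac{2z(\nu-z)}{\nu(\nu-1)}\ge\mu,
\qquad
\E Z^2\le \E(U+U')^2\le 2\mu+4\mu^2\le 6\mu^2 .
\]
The second estimate uses $\mu\ge1$ and the fact that two distinct draws both have value $1$ with probability at most $(z/\nu)^2$.

By H\"older's inequality, $\E|\xi|\ge(\E\xi^2)^{3/2}/(\E\xi^4)^{1/2}$ for every bounded random variable $\xi$ that is not almost surely zero. Taking $\xi=\sqrt Z$ gives $\E\sqrt Z\ge\sqrt{\mu/6}$. Conditional on the unordered pairs $\{e_j,f_j\}$, the difference $U-U'$ is a sum of $Z$ independent uniform signs. Its second moment is $Z$ and its fourth moment is at most $3Z^2$, so its expected absolute value is at least $\sqrt{Z/3}$. Consequently,
\[
\E(U-\mu)^+=\tfrac12\E|U-\mu|\ge\tfrac14\E|U-U'|\ge\tfrac14\sqrt{\mu/18}\ge\sqrt\mu/17 .\qedhere
\]
\end{proof}

Next, we show that EJR leaves little room for this unevenness. Below, $\E$ denotes the average over the voters $i\in X$. Any $s$ voters of $X$ jointly approve a plain party, so fewer than $s$ of them have $u_i(V_t)<t-r$. Each falls short by at most $t\le x$. Since $|X|=xs$,
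\begin{equation}\label{eq:below}
\E\,(t-r-u_i(V_t))^+\le 1 .
\end{equation}
Every party has at most $s$ supporters in $X$, so $\E\,u_i(V_t)\le (x+y)t/x=t+16t/y$. Together with \eqref{eq:below}, this gives
\begin{equation}\label{eq:above}
\E\,(u_i(V_t)-t+r)^+\le r+1+16t/y .
\end{equation}

\begin{lemma}\label{lem:window}
Let $0\le t<t'\le L$ and $w=t'-t$. Suppose that $w=2^{12}d^2\le L/2$ for an integer $d\ge r+2+16t'/y$. Then at most $x(w-d)$ bridge seats are added between $V_t$ and $V_{t'}$.
\end{lemma}

\begin{proof}
Suppose that more are added. Choose exactly $x(w-d)$ of them, and let $U_i$ be the utility that voter $i\in X$ obtains from the chosen seats. Since $V_t\subseteq V_{t'}$, we have $U_i\le u_i(V_{t'})-u_i(V_t)$, that is,
\[
U_i-w\le (u_i(V_{t'})-t'+r)+(t-r-u_i(V_t)).
\]
By \eqref{eq:below} and \eqref{eq:above}, $\E(U_i-w)^+\le r+2+16t'/y\le d$.

Now let $z_e$ be the number of chosen seats held by parties of the form $(e,g)$. Lemma~\ref{lem:spread} applies with $\mu=w-d\ge w/2$, and yields
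\[
\E(U_i-w)^+\ge \E(U_i-\mu)^+-d\ge\frac{\sqrt{2^{11}}}{17}\,d-d>d,
\]
a contradiction.
\end{proof}

Summing over all scales gives the total loss. Put $\Delta=(2r+4)x$.

\begin{lemma}\label{lem:total}
The committee $W_k$ contains at most $\nu-y\Delta$ bridge seats.
\end{lemma}

\begin{proof}
Let $t_j=2^jy/16$, so that $t_J=L$. Fix $j\in\{r+2,\dots,J\}$, and put $d=2^{j+1}$ and $w=2^{12}d^2=2^{2j+14}\le L/2$. Note that $d\ge r+2+16t_j/y$. The interval from $t_{j-1}$ to $t_j$ has length $2^{j+J+14}$, so it splits into $2^{J-j}$ intervals of length $w$. Lemma~\ref{lem:window} applies to each of them. Hence the number of bridge seats added between rounds $t_{j-1}$ and $t_j$ is at most
\[
x(t_j-t_{j-1})-xd\,2^{J-j}=x(t_j-t_{j-1})-xy/2^{18}.
\]
There are $2^{18}(2r+5)$ values of $j$. The committee after round $t_{r+1}$ has only
\[
(x+y)t_{r+1}=xt_{r+1}+2^{r+1}x\le xt_{r+1}+xy
\]
seats in all. The total number of bridge seats is therefore at most $xL+xy-(2r+5)xy=\nu-y\Delta$.
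\end{proof}

It remains to turn the missing bridge seats into a deviation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $W=W_k$ and $G=W(Q)$. Let $b_g$ be the number of seats in $W$ held by parties of the form $(e,g)$. Every voter in $Y_g$ has utility $G+b_g$.

We first show that $G\ge\Delta$. Since $\sum_g b_g\le xL$, the $y/2$ groups with the smallest values of $b_g$ all have $b_g\le 2xL/y=yL/8$. Their members approve $Q$ and together can afford $yL/2$ seats. EJR up to $r$ implies
\[
G\ge \tfrac38yL-r=3\cdot2^{J-3}x-r\ge\Delta .
\]

For $i\in X$, define the positive integer
\[
\theta_i=\max\{u_i(W),L-r\}+r+1-L .
\]
Every party other than $Q$ has exactly $s$ supporters in $X$, so $\sum_{i\in X}u_i(W)=(k-G)s$. By \eqref{eq:below} with $t=L$,
\[
\sum_{i\in X}\theta_i\le (k-G)s+xs+(r+1-L)xs=sB,
\]
where $B=k-G+(r+2)x-\nu$. In particular, $B$ is a positive integer. We form a committee $T$ from three parts:
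\begin{enumerate}
\item $B$ seats for the plain parties given by Lemma~\ref{lem:wrap};
\item one seat for a bridge party $(e,g(e))$ for each $e\in[\nu]$, where each value $g$ is used at least $b_g+\Delta$ times, as Lemma~\ref{lem:total} allows;
\item $G-\Delta+r+1$ seats for $Q$.
\end{enumerate}

Let $S$ consist of all voters except those, fewer than $s$, for whom Lemma~\ref{lem:wrap} does not deliver $\theta_i$. A voter $i\in S\cap X$ obtains at least $\theta_i$ from the first part and exactly $L$ from the second. A voter in $Y_g$ obtains at least $b_g+G+r+1$ from the second and third parts. Thus $u_i(T)\ge u_i(W)+r+1$ for all $i\in S$. Moreover,
\[
|T|=B+\nu+G-\Delta+r+1=k-(r+2)x+r+1\le k-x\le k-L .
\]
As $|S|>n-s$ and $ks/n=L$, the coalition $S$ can afford $T$. Finally, $s/n=1/(x+y)\le k^{-1/2}$, because $L\le x+y$.
\end{proof}

\subsection{Upper Bound}

For a parameter $a>0$, let SeqPAV$_a$ be the following procedure. It starts with the empty committee. Given the current committee $W$, it adds a seat for a party $c$ that maximizes
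\[
\sum_{i\in N_c}\frac1{u_i(W)+a},
\]
breaking ties in a fixed order. The case $a=1$ is Thiele's sequential method. We show that a logarithmic shift makes up for the errors of choosing greedily.

\begin{lemma}\label{lem:seq}
Let $k\ge1$ and $a\ge100H_k$. The committee $W$ formed by the first $k$ steps of SeqPAV$_a$ satisfies
\[
\sum_{i\in N_c}\frac1{u_i(W)+a}<\frac nk\qquad\text{for every party }c .
\]
\end{lemma}

\begin{proof}
Let $u_i(j)$ be the utility of voter $i$ after $j$ steps, and let
\[
\delta_j=\frac1n\max_c\sum_{i\in N_c}\frac1{u_i(j)+a}.
\]
The sequence $(\delta_j)$ is nonincreasing and bounded by $1/a$. We need $\delta_k<1/k$, so we may assume $k\ge a\ge100$. We will prove that $\delta_{k-1}<1/k$.

\smallskip\noindent\textbf{Step 1: Reduction to a single voter.}
Fix $p\in[k-1]$, and write $j=p-1$ and $\rho=p/k$. For each voter $i$, let $v_i=u_i(j)+a$ and $\Delta_i=u_i(k)-u_i(j)$. Each step selects a party that attains the current maximum, and each of the last $k-j$ selected parties was also available after $j$ steps. These two facts give, respectively,
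\[
\sum_{l=j}^{k-1}\delta_l=\frac1n\sum_{i}\sum_{h=0}^{\Delta_i-1}\frac1{v_i+h}
\qquad\text{and}\qquad
(k-j)\delta_j\ge\frac1n\sum_i\frac{\Delta_i}{v_i}.
\]
Define
\[
\chi_{i,p}=\sum_{h=0}^{\Delta_i-1}\Bigl(\frac1{v_i+h}-\frac{\rho}{v_i}\Bigr)-\sum_{l=p}^{k}\Bigl(\frac1l-\frac1k\Bigr),
\qquad
F_j=\sum_{l=j}^{k-1}\Bigl(\delta_l-\frac1{l+1}\Bigr).
\]
Using $\delta_j=F_j-F_p+1/p$, we obtain
\[
\frac1n\sum_i\chi_{i,p}\ge F_j-\rho(k-j)(F_j-F_p)=\frac{p(k-j)F_p-j(k-p)F_j}{k}.
\]
Multiply by $k/((k-j)(k-p))$. The right-hand side becomes $\frac{pF_p}{k-p}-\frac{jF_j}{k-j}$, which telescopes over $p=1,\dots,k-1$. Hence
\begin{equation}\label{eq:tele}
(k-1)\Bigl(\delta_{k-1}-\frac1k\Bigr)\le\frac kn\sum_{i}\sum_{p=1}^{k-1}\frac{\chi_{i,p}}{(k-p+1)(k-p)} .
\end{equation}
It suffices to show that the inner sum is negative for every voter.

\smallskip\noindent\textbf{Step 2: Bounding one term.}
Fix a voter $i$, and let $V=u_i(k)+a$. Then $a\le V\le 2k$, and $V=v_i+\Delta_i$ for every $p$. The function $\varphi(z)=z-1-\ln z$ is nonnegative, and it is decreasing on $(0,1]$. Comparison with an integral gives $\sum_{l=p}^k(1/l-1/k)\ge\varphi(\rho)$. Thus $\chi_{i,p}\le-\varphi(\rho)$ if $\Delta_i=0$.

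If $\Delta_i\ge1$, put $\zeta=\rho(V-1)/v_i$. The first sum in $\chi_{i,p}$ has decreasing terms, so it is at most
\[
\frac{1-\rho}{v_i}+\int_0^{\Delta_i-1}\Bigl(\frac1{v_i+h}-\frac\rho{v_i}\Bigr)dh=\frac{1-\rho}{v_i}+\varphi(\rho)-\varphi(\zeta).
\]
Therefore $\chi_{i,p}\le(1-\rho)/v_i-\varphi(\zeta)$. We distinguish two cases.
\begin{enumerate}
\item Suppose that $\rho\le a/(4V)$. Then $\rho\le1/4$. If $\Delta_i\ge1$, we also have $\zeta\le1/4$, because $v_i\ge a$. In either event,
\[
\chi_{i,p}\le 1/a-\varphi(1/4)<-1/2 .
\]
\item Suppose that $\rho>a/(4V)$. If $\Delta_i=0$, then $\chi_{i,p}\le0$. Otherwise, let $\gamma=(1-\rho)/(\rho(V-1))$, and note that $\gamma<4V/(a(V-1))<1/2$. Since $(1-\rho)/v_i=\gamma\zeta$,
\[
\chi_{i,p}\le\max_{z>0}\,(\gamma z-\varphi(z))=-\ln(1-\gamma)\le2\gamma\le\frac{3(k-p)}{pV}.
\]
\end{enumerate}

\smallskip\noindent\textbf{Step 3: Summation.}
The indices in the second case contribute at most
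\[
\frac3V\sum_{p=1}^{k}\frac1{p(k+1-p)}=\frac{6H_k}{(k+1)V}\le\frac{6H_k}{kV}
\]
to the inner sum in \eqref{eq:tele}. The first case covers the indices $p\le ka/(4V)$. Since $1\le ka/(4V)\le k/4$, there are at least $ka/(8V)$ such indices in $[k-1]$, and each contributes at most $-1/(2k^2)$. The inner sum is therefore at most $(6H_k-a/16)/(kV)$, which is negative.
\end{proof}

The shift in Lemma~\ref{lem:seq} depends on the number of seats. We remove this dependence by restarting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:lower}, because $\Papp$ is nondecreasing and the $r$-core implies EJR up to $r$.

For the upper bound, we hand out seats in stages $e=0,1,2,\dots$. Stage $e$ runs SeqPAV$_{a_e}$ afresh, from the empty committee, for $K_e=2^{2^e}$ steps, where $a_e=200\cdot2^e\ge100H_{K_e}$. Let $W_k$ consist of the first $k$ seats handed out. This rule is committee monotone, and it computes $W_k$ in time polynomial in $n$, $|C|$, and $k$.

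Suppose that the $k$-th seat belongs to stage $E$. For $e\le E$, let $W^e$ be the part of $W_k$ from stage $e$, and put $\lambda_e=|W^e|/k$. Let $R=\sum_{e\le E}a_e<400\cdot2^E$. If $E\ge1$, then $k>K_{E-1}$, so $\log_2k>2^{E-1}$. In all cases, $R\le800\log_2(2k)$.

By the convexity of $z\mapsto1/z$,
\[
\frac1{u_i(W_k)+R}\le\sum_{e\le E}\frac{\lambda_e^2}{u_i(W^e)+a_e}.
\]
Applying Lemma~\ref{lem:seq} to each stage, we get, for every party $c$,
\[
\sum_{i\in N_c}\frac1{u_i(W_k)+R}<\sum_{e\le E}\lambda_e^2\,\frac n{\lambda_ek}=\frac nk .
\]
If $S$ is non-empty and $u_i(T)>u_i(W_k)+R$ for all $i\in S$, then
\[
|S|<\sum_{i\in S}\frac{u_i(T)}{u_i(W_k)+R}\le\sum_cT(c)\sum_{i\in N_c}\frac1{u_i(W_k)+R}\le|T|\,\frac nk .
\]
So $S$ cannot afford $T$, and $W_k$ lies in the $R$-core.
\end{proof}

\subsection{Full Justified Representation}

A committee $W$ provides \emph{full justified representation (FJR)} \citep{PPS21} if the following holds for every positive integer $\beta$. Whenever a non-empty coalition $S$ can afford a committee that gives each of its members utility at least $\beta$, some $i\in S$ has $u_i(W)\ge\beta$. The core implies FJR, which implies EJR. Corollary~\ref{cor:main} does not extend to FJR.

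\begin{proposition}
In apportionment elections, EJR implies FJR. Hence some committee monotone rule for apportionment always provides FJR.
\end{proposition}

\begin{proof}
Let $W$ be a committee of size $k$ that provides EJR. Suppose that $S$ can afford $T$ and $u_i(T)\ge\beta$ for all $i\in S$. Then $\sum_cT(c)\,|N_c\cap S|\ge\beta|S|$, so some party $c$ has $|N_c\cap S|\ge\beta|S|/|T|\ge\beta n/k$. EJR, applied to $N_c\cap S$, gives a voter $i\in S$ with $u_i(W)\ge\beta$. The second claim follows because \citet{BGP24} construct a committee monotone apportionment rule that provides EJR.
\end{proof}

\section{Price of Committee Monotonicity in Committee Elections}

Our upper bound relies on being able to select a party again. In a committee election, popular candidates can run out. A choice that was necessary while they lasted may then become wasteful, and the resulting loss is linear.

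\begin{theorem}\label{thm:linear}
For every $k\ge1$, we have $\lfloor2^{-26}k\rfloor\le\Pcom(k)\le k$. The lower bound holds for a fixed number of voters, and even if only two committee sizes are considered.
\end{theorem}

\begin{proof}
The upper bound is trivial. For the lower bound, let $k\ge2^{26}(r+1)$ for an integer $r\ge0$. Put $y=128$ and $p=2y$. The voters form two sets $X$ and $Y$ with $|X|=16y^2$ and $|Y|=y$. Let
\[
\tau=65(r+1),\qquad k_1=n\tau,\qquad k_2=2n\tau\le k .
\]
Each voter's share is $\tau$ seats at size $k_1$ and $2\tau$ seats at size $k_2$. There are four types of candidates:
\begin{enumerate}
\item type $A$: $k_1$ candidates approved by exactly $X$;
\item type $Q$: $k$ candidates approved by exactly $Y$;
\item type $P$: for each $p$-element subset of $X$, $k$ candidates approved by exactly that subset;
\item type $M$: for each $(p-1)$-element subset of $X$ and each voter in $Y$, $k$ candidates approved by exactly these $p$ voters.
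\end{enumerate}
Only the supply of type $A$ restricts committees of size at most $k$. Suppose that $W\subseteq W'$ have sizes $k_1$ and $k_2$, and that both lie in the $r$-core.

\smallskip\noindent\textbf{Step 1: $W$ has at least $32\tau$ members of type $Q$.}
Let $\eta$ be the number of members of $W$ that are not of type $A$. Each has at most $p$ supporters in $X$, so at most $2p$ voters in $X$ approve more than $\eta/2$ of them. The other voters in $X$ have utility at most $k_1-\eta/2$, and they can afford $(|X|-2p)\tau$ candidates of type $A$. Since they do not $r$-block $W$, we have $k_1-\eta/2\ge(|X|-2p)\tau-r$. Thus $\eta\le10y\tau+2r\le11y\tau$.

It follows that at least half of the voters in $Y$ each approve at most $2\eta/y\le22\tau$ members of type $M$. These voters can afford $64\tau$ candidates of type $Q$. So $W$ has at least $64\tau-22\tau-r\ge32\tau$ members of type $Q$.

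\smallskip\noindent\textbf{Step 2: $W'$ has at least $2y^2\tau$ members of type $P$.}
Let $n_A,n_Q,n_P,n_M$ count the members of $W'$ of each type. For $i\in X$, let $\theta_i$ be $r+1$ plus the number of members of types $P$ and $M$ that $i$ approves. Since $|X|=8yp$, we have $\sum_{i\in X}\theta_i\le pB$ for
\[
B=n_P+n_M-\lfloor n_M/p\rfloor+8y(r+1).
\]
By Lemma~\ref{lem:wrap}, the members of type $A$ together with $B$ candidates of type $P$ raise the utility of at least $|X|-p$ voters by more than $r$. These voters can afford $2\tau(|X|-p)=k_2-6y\tau$ seats. Since they do not $r$-block $W'$, we must have $n_A+B>k_2-6y\tau$, that is,
\[
n_Q+\lfloor n_M/p\rfloor<6y\tau+8y(r+1).
\]
Hence $n_Q+n_M\le p(n_Q+\lfloor n_M/p\rfloor+1)\le14y^2\tau$. As $n_A\le k_1$, we get $n_P\ge k_1-14y^2\tau\ge2y^2\tau$.

\smallskip\noindent\textbf{Step 3: The whole electorate $r$-blocks $W'$.}
Take any $p-1$ members of type $P$. Choose one supporter of each so that the chosen voters are distinct; this can be done greedily, since each has $p$ supporters. Remove each chosen voter from the corresponding set of supporters, and collect the chosen voters in a new set. We obtain $p$ subsets of $X$ of size $p-1$, which cover every voter as often as the original sets did. Attach each voter in $Y$ to two of these $p=2y$ subsets. This describes $p$ candidates of type $M$. They can replace the $p-1$ members of type $P$ and two members of type $Q$ without changing any voter's utility. The exchange saves one seat.

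By Steps 1 and 2 and the inclusion $W\subseteq W'$, we can perform this exchange $16\tau$ times in $W'$, saving $1040(r+1)$ seats. One candidate of type $Q$ and $|X|/p=1024$ suitable candidates of type $P$ raise every voter's utility by one. Adding $r+1$ such batches takes $1025(r+1)$ seats. The resulting committee has size less than $k_2$, and every voter gains $r+1$. This contradicts the assumption that $W'$ lies in the $r$-core.
\end{proof}

\section{Conclusions and Future Work}

Although the core is non-empty for every committee size, core committees of different sizes cannot always be nested. We have determined the order of the resulting loss in two models. With parties it is logarithmic in the number of seats, and a simple sequential rule is optimal up to a constant factor. With individual candidates it is linear. Our lower bounds concern arbitrary chains, so they also apply to every realization of a randomized monotone rule.

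The main remaining question is whether EJR is compatible with committee monotonicity in committee elections \citep{LS23,GLP26}. Our constructions do not decide it, because their final deviations improve on each voter's own utility, whereas an EJR violation requires a common target above the utility of every member. It would also be interesting to find the smallest house size at which the core and monotonicity conflict in apportionment, since our example is extremely large, and to determine the best multiplicative approximation of the core that a monotone rule can guarantee.

\end{document}
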